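\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Fr}{F}
\DeclareMathOperator{\K}{K}

\title{\bf Embedded Subtrees of Conditioned Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} The Horton-Strahler number records which complete binary trees embed in a given tree. For every ordered tree $S$, we determine the size at which a conditioned critical Galton-Watson tree begins to contain $S$, up to a factor that does not depend on $S$. The threshold is given by an exact recursion that performs one polynomial interpolation at each node of $S$. The result holds for offspring laws attracted to a stable law of index in $(1,2]$. When the variance is finite, all binary trees $S$ have a threshold of order $|S|^2$ and the same limit law, whatever their shape. As applications, we obtain a necessary and sufficient condition for the French Horton-Strahler number to grow as $\frac12\log_2 n$, which proves a conjecture of Brandenberger, Devroye and Reddad, and we find the limit law of the $k$-ary register function.
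\end{quote}

\section{Introduction}

\textsc{Many measures of the complexity} of a rooted tree ask for the largest member of some family that fits inside it. Paths give the height, stars give the maximal degree, and complete binary trees give the Horton-Strahler number. For random trees, each of these has its own literature and its own methods. This paper treats the question behind all three: given an arbitrary tree $S$, how large must a random tree be before $S$ fits inside it?

\paragraph{Embedded trees.} All trees are finite, rooted and ordered, and $|t|$ is the number of nodes of $t$. We say that a \emph{pattern} $S$ \emph{embeds} in $t$, and write $S\preceq t$, according to the following rules:
\begin{enumerate}
\item a single node embeds in every tree;
\item if the roots of $S$ and $t$ have subtrees $S_1,\dots,S_k$ and $t_1,\dots,t_d$, with $k\ge1$, then $S\preceq t$ when $S\preceq t_i$ for some $i$, or when there are $i_1<\dots<i_k$ with $S_j\preceq t_{i_j}$ for all $j$.
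\end{enumerate}
Thus $t$ contains a subdivision of $S$, with ancestry and left-to-right order preserved. The relation is transitive. A pattern is \emph{binary} if every node has at most two children. A family $\A$ of trees is \emph{increasing} if $t\in\A$ and $t\preceq t'$ imply $t'\in\A$.

\paragraph{Background.} For paths, the answer is the theta law for the height, due in various models to R\'enyi and Szekeres~\cite{RS}, de Bruijn, Knuth and Rice~\cite{BKR}, and Flajolet and Odlyzko~\cite{FO}. Complete binary patterns were analyzed in uniform binary trees by Flajolet, Raoult and Vuillemin~\cite{FRV} and by Kemp~\cite{Kemp}. Brandenberger, Devroye and Reddad~\cite{BDR} found the first-order growth of the Horton-Strahler number for all critical offspring laws of finite variance, and treated complete $k$-ary patterns under a moment condition. Khanfir extended the first of these results to stable domains of attraction~\cite{Kh1}, and found the fluctuations for one particular offspring law of each stable index~\cite{Kh2}.

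The closest work on general shapes is by Dairyko, Pudwell, Tyner and Wynn~\cite{DPTW}. They proved that the number of full binary trees of a given size that avoid a full binary pattern depends only on the number of leaves of the pattern. Together with~\cite{BKR}, this gives our limit law~\eqref{eq:main2} in that special case. Addario-Berry, Albenque, Donderwinkel and Khanfir~\cite{AADK} gave a bijective treatment of one sequence of such patterns. These arguments use exact identities for uniform binary trees.

Other notions of occurrence have also been studied. Gittenberger et al.~\cite{GGLS} count embeddings of a fixed pattern as a partial order. Cai and Devroye~\cite{CD} and Kortchemski and Vetter~\cite{KV} use Poisson approximation for large patterns that occur without subdivision. Such occurrences are typically local, whereas an embedded copy of $S$ may stretch across the whole tree.

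\paragraph{Galton-Watson processes.} Let $\xi$ be an offspring variable with $p_i=\P\{\xi=i\}$, mean one, $p_0>0$, variance $\sigma^2\in(0,\infty]$ and generating function $f$. Put
\[\psi(s)=f(1-s)-(1-s),\qquad 0\le s\le1.\]
Let $T$ be the \emph{unconditional} Galton-Watson tree. The \emph{conditional} tree $T_n$ is $T$ given $|T|=n$, where $n$ is always such that this event has positive probability.

From Section~\ref{sec:lower} on, we assume that $\xi$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Equivalently, $\psi$ is regularly varying at $0$ with index $\alpha$~\cite[Chapter~8]{BGT}. This includes the case $\sigma^2<\infty$, where $\psi(s)\sim\sigma^2s^2/2$. Unless stated otherwise, the positive constants $c$ and $C$, and those implied by $\asymp$, depend only on the law of $\xi$. They may change from line to line.

\medskip
We first compute $q_S=\P\{S\preceq T\}$ exactly. If the root of $S$ has $k\ge2$ subtrees, then $q_S$ is a zero of the polynomial that interpolates $\psi$ at $q_{S_1},\dots,q_{S_k}$. We then prove that, for all $S$ and $n$,
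\begin{equation}\label{eq:main1}
1-Ce^{-cn\psi(q_S)}\le\P\{S\preceq T_n\}\le C\big(n\psi(q_S)\big)^{1/4}.
\end{equation}
So $S$ appears when $n$ is of order $1/\psi(q_S)$. The same bounds hold for every increasing family. This is a counterpart for random trees of the threshold theorem of Bollob\'as and Thomason~\cite{BT}, and it also locates the threshold.

When $\sigma^2<\infty$, we show that $q_S\asymp1/|S|$ for all binary patterns, and that
\begin{equation}\label{eq:main2}
\sup_{S\text{ binary}}\Big|\P\{S\preceq T_n\}-\Theta\Big(\frac1{\sigma q_S\sqrt n}\Big)\Big|\to0,
\qquad\Theta(s)=2\sum_{j\ge1}(4j^2s^2-1)e^{-2j^2s^2}.
\end{equation}
The height and the Horton-Strahler number correspond to the two extreme shapes in this supremum. Sections~\ref{sec:french} and~\ref{sec:kary} apply these results to two generalized Horton-Strahler numbers studied in~\cite{BDR}.

\section{Unconditional Galton-Watson Trees}

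We only consider patterns with $q_S>0$, that is, patterns whose largest number of children $k$ satisfies $\P\{\xi\ge k\}>0$. For $0<z\le1$, give a tree $t$ the weight $z^{|t|}\P\{T=t\}$. Let
\[x_S=\E\{z^{|T|};\,S\not\preceq T\}\]
be the total weight of the trees that avoid $S$. Then $x_S<1$, and $x_S=0$ if $S$ is a single node. We write $f[x_1,\dots,x_j]$ for divided differences. Repeated points, here and in interpolation, are handled with derivatives in the usual way.

\begin{thm}\label{thm:exact}
Let the root of $S$ have subtrees $S_1,\dots,S_k$, and let $L$ be the polynomial of degree less than $k$ that interpolates $f$ at $x_{S_1},\dots,x_{S_k}$. Then $x_S$ is the unique solution of $x=zL(x)$ in $[\max_ix_{S_i},1]$.
\end{thm}

\begin{proof}
Write $x=x_S$ and $x_i=x_{S_i}$. A tree that avoids $S_i$ also avoids $S$. Hence $x_i\le x$, and the trees that contain $S_i$ but avoid $S$ have total weight $x-x_i$.

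Suppose that the root of $T$ has $d$ subtrees. Scan them greedily from left to right, as in algorithms for ordered tree inclusion~\cite{KM}: match $S_1$ to the first subtree that contains it, match $S_2$ to the first later subtree that contains it, and so on. The tree $T$ avoids $S$ if and only if all $d$ subtrees avoid $S$ and the scan makes fewer than $k$ matches.

A subtree passed over during the search for $S_i$ contributes the weight $x_i$. The subtree matched to $S_i$ contributes $x-x_i$. The sequences with exactly $j<k$ matches therefore have total weight
\[\prod_{i=1}^j(x-x_i)\sum_{m_1+\dots+m_{j+1}=d-j}x_1^{m_1}\cdots x_{j+1}^{m_{j+1}},\]
where the $m_i$ are nonnegative integers. This sum is the divided difference of $s\mapsto s^d$ at $x_1,\dots,x_{j+1}$. Multiplying by $zp_d$ and summing over $d$ and $j$ gives
\[x=z\sum_{j=0}^{k-1}f[x_1,\dots,x_{j+1}]\prod_{i=1}^j(x-x_i).\]
The last sum is Newton's form of $L(x)$.

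For uniqueness, write
\[zL(s)-s=\big(zf(s)-s\big)-zf[x_1,\dots,x_k,s]\prod_{i=1}^k(s-x_i).\]
On $[\max_ix_i,1]$, the first term is strictly decreasing and the subtracted term is nondecreasing.
\end{proof}

The polynomial $L$ is symmetric in its interpolation points. Induction on $S$ and comparison of the coefficients of $z^n$ give the following.

\begin{cor}
For every $n$, the probability $\P\{S\preceq T_n\}$ is unchanged when the children of the nodes of $S$ are permuted.
\end{cor}

It is convenient to change variables. Put
\[u_S=1-x_S,\qquad\lambda=1/z-1,\qquad\phi(s)=\psi(s)-\lambda(1-s),\]
so that $zf(1-s)-(1-s)=z\phi(s)$. Interpolation at two or more points reproduces linear functions. So for $k\ge2$, $u_S$ is the unique zero in $[0,\min_iu_{S_i}]$ of the polynomial that interpolates $\phi$ at the points $u_{S_i}$. If the root has one subtree $A$, or two subtrees $A$ and $B$, we get respectively
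\begin{equation}\label{eq:steps}
u_S=u_A-z\phi(u_A),\qquad u_S=u_A-\frac{\phi(u_A)}{\phi[u_A,u_B]}.
\end{equation}
At $z=1$ we have $u_S=q_S$ and $\phi=\psi$.

Each pattern thus encodes a method for solving $\psi(s)=0$, started from $s=1$. Paths give fixed-point iteration, Fibonacci trees give the secant method, and complete binary trees give Newton's method. The first and last of these correspondences are known; for the last, see~\cite{ELS,Kh1}.

\paragraph{A simple formula for plane trees.} If $p_i=2^{-i-1}$, then $T_n$ is a uniform ordered tree and $\psi(s)=s^2/(1+s)$. The two rules become $1/q_S=1+1/q_A$ and $1/q_S=1+1/q_A+1/q_B$. Hence $q_S=1/|S|$ for every binary pattern.

\medskip
For general $\xi$, additivity is replaced by two inequalities. Note that $\psi'$ and
\[g(s)=\frac{\psi(s)}s=\sum_{i\ge1}\P\{\xi>i\}\big(1-(1-s)^i\big)\]
are concave, strictly increasing and zero at $0$. In particular, $\psi(s)/s^2$ is nonincreasing, and
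\[p_0s^2\le\psi(s)\le\sigma^2s^2/2,\qquad(1-p_1)s\le\psi'(s)\le\sigma^2s.\]

\begin{lem}\label{lem:secant}
For $0<a\le b\le1$, the number $\Lambda=\Lambda(a,b)=a-\psi(a)/\psi[a,b]$ lies in $(0,a)$, and
\[\frac1\Lambda\ge\frac1a+\frac1b,\qquad\frac1{\psi'(\Lambda)}\le\frac1{\psi'(a)}+\frac1{\psi'(b)}.\]
\end{lem}

The proof uses only concavity and is given in Appendix~\ref{app:secant}.

\begin{thm}\label{thm:binary}
If a binary pattern $S$ has $\ell$ leaves and $m$ nodes with one child, then
\[\frac1{q_S}\ge\ell+p_0m,\qquad\frac1{\psi'(q_S)}\le\frac\ell{1-p_1}+\frac m{1-p_0}.\]
In particular, $q_S\asymp1/|S|$ when $\sigma^2<\infty$.
\end{thm}

\begin{proof}
We use induction on $S$. Both bounds are equalities for a single node, and Lemma~\ref{lem:secant} handles a root with two children. If the root has one subtree $A$, put $a=q_A$, so that $q_S=a(1-g(a))$. Then $1/q_S-1/a\ge g(a)/a\ge p_0$. Concavity gives $\psi'(q_S)\ge(1-g(a))\psi'(a)$. Since $g(a)\le\min(\psi'(a),p_0)$, it follows that $1/\psi'(q_S)-1/\psi'(a)\le1/(1-p_0)$. Finally, $|S|=2\ell+m-1$.
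\end{proof}

\section{Lower Bound via Independent Blocks}\label{sec:lower}

We now turn to $T_n$. This section and the next concern an arbitrary increasing family $\A$ with $q=\P\{T\in\A\}>0$.

\paragraph{Random walk estimates.} Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and let $W_n=\sum_{i\le n}(\xi_i-1)$. Read as degrees in preorder, the $\xi_i$ encode a sequence of independent copies of $T$. The cycle lemma states that a sequence of $n$ nonnegative integers with sum $n-1$ has exactly one rotation that encodes a tree. Also, the first $M$ trees have total size $j$ with probability $(M/j)\P\{W_j=-M\}$; see~\cite[Section~6.1]{Pit} for both facts.

For $x\ge1$, define $\kappa(x)$ by $\psi(1/\kappa(x))=p_0/x$. The function $\kappa$ is increasing and regularly varying with index $1/\alpha$, and $W_n/\kappa(n)$ converges to a stable law whose density is positive at $0$. Let $\nu=\gcd\{i:p_i>0\}$. Gnedenko's local limit theorem~\cite[Theorem~4.2.1]{IL} gives a constant $c_0>0$ such that
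\begin{equation}\label{eq:llt}
\sup_j\P\{W_n=j\}\le\frac C{\kappa(n)},\qquad\P\{W_n=j\}\sim\frac{c_0}{\kappa(n)},
\end{equation}
where the second relation holds for fixed $j$ and $n+j\equiv0\pmod\nu$. In particular,
\[\pi_n:=\P\{|T|=n\}\sim\frac{c_0}{n\kappa(n)},\qquad n\equiv1\pmod\nu.\]
When $\sigma^2<\infty$, this reads $\pi_n\sim\nu/(\sigma\sqrt{2\pi n^3})$.

Put $n_*=p_0/\psi(q)$, so that $\kappa(n_*)=1/q$. Since $\psi(s)/s^2$ is nonincreasing, $\kappa(x)^2/x$ is nondecreasing. Therefore
\begin{equation}\label{eq:scale}
q\kappa(x)\ge\sqrt{x/n_*}\quad\text{for }x\ge n_*,\qquad q\kappa(x)\le\sqrt{x/n_*}\quad\text{for }x\le n_*.
\end{equation}

\begin{thm}\label{thm:lower}
For every increasing family $\A$ and every $n$,
\[\P\{T_n\notin\A\}\le Ce^{-cn\psi(q)}.\]
\end{thm}

\begin{proof}
Let $M=\lceil1/q\rceil$ and $\ell=\lceil Kn_*\rceil$, with $K\ge1$. The probability that the first $M$ trees have total size greater than $\ell$ is at most
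\[CM\sum_{j>\ell}\frac1{j\kappa(j)}\le\frac C{q\kappa(\ell)}\le\frac C{\sqrt K}.\]
Fix $K$, depending only on $\xi$, so that this is at most $1/4$. The probability that none of the $M$ trees is in $\A$ is at most $1/e$.

Call a block of $\ell$ consecutive variables $\xi_i$ \emph{good} if some interval of it encodes a tree of $\A$. Disjoint blocks are independent, and each is good with probability at least $1/3$. So the first $\lfloor n/2\rfloor$ variables contain no good block with probability at most $(2/3)^{\lfloor n/(2\ell)\rfloor}$.

Now condition on $W_n=-1$, and rotate $\xi_1,\dots,\xi_n$ to obtain $T_n$. An interval that encodes a tree becomes the subtree of $T_n$ at some node, so a good block forces $T_n\in\A$. As in~\cite{BDR}, the second half of the walk absorbs the conditioning. By~\eqref{eq:llt}, conditioning multiplies the probability of an event about the first half by at most
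\[\sup_j\P\{W_{\lceil n/2\rceil}=j\}\big/\P\{W_n=-1\}\le C.\qedhere\]
\end{proof}

\section{Upper Bound via Grafting}

Since $q=\sum_n\pi_n\P\{T_n\in\A\}$, an upper bound holds on average over $n$. To pass to a single $n$, we would like to embed $T_n$ in larger conditional trees. For some offspring laws the trees $T_n$ can be grown leaf by leaf~\cite{LW}, but Janson showed that this fails in general~\cite{Jan}. An approximate comparison is enough for us. We graft a bounded number of large trees onto leaves of $T_n$, and show by a second moment computation that the result is close in law to a larger conditional tree. Let $L_n$ be the number of leaves of $T_n$.

\begin{lem}\label{lem:graft}
For every $\e\in(0,1/16]$ there is an $n_0(\e)$ with the following property. If $n\ge n_0(\e)$ and $D\in[\e n,4\e n]$ is a multiple of $\nu$, then for every increasing family $\A$,
\begin{align}
\P\{T_n\in\A\}&\le\P\{T_{n+D}\in\A\}+C\sqrt\e,\label{eq:graft1}\\
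\P\{T_n\in\A,\ L_n\ge p_0n/2\}&\le C\,\P\{T_{n+D}\in\A\}^{1/2}.\label{eq:graft2}
\end{align}
The constant $C$ does not depend on $\e$.
\end{lem}

\begin{proof}
A \emph{context} with $i$ holes is a tree with an ordered list of $i$ distinct leaves, called holes. Its size is the number of other nodes. Its weight is the product over these other nodes $v$ of $p_{\deg v}$, where $\deg v$ is the number of children of $v$. Let $\Gamma_i(d)$ be the total weight of the contexts of size $d$ with $i$ holes. There are $(d+i)!/d!$ ways to place the holes in a degree sequence of length $d+i$, so the cycle lemma gives
\begin{equation}\label{eq:context}
\Gamma_i(d)=\frac{(d+i-1)!}{d!}\,\P\{W_d=i-1\}\sim\frac{c_0d^{\,i-1}}{\kappa(d)},\qquad d+i\equiv1\pmod\nu.
\end{equation}
For other values of $d$, $\Gamma_i(d)=0$.

Fix $\beta\in(1/\alpha,1)$ and an integer $k\ge2$ with $\beta k/(k-1)<1$. Put $a=2D/(3k)$. Let $J$ be the set of vectors $j\in[a,2a)^k$ whose entries are integers congruent to $1$ modulo $\nu$ and have sum $D+k$. Throughout, $n$ is large in terms of $\e$. Then $|J|\asymp a^{k-1}$, and
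\[Z:=\sum_{j\in J}\prod_{i=1}^k\pi_{j_i}\asymp a^{k-1}(a\kappa(a))^{-k}.\]
Let $X$ count the lists $(v_1,\dots,v_k)$ of nodes of $T_{n+D}$ that are pairwise incomparable for ancestry and whose vector of subtree sizes lies in $J$. Deleting the descendants of the $v_i$ leaves a context of size $n-k$, that is, a tree of size $n$ with $k$ listed leaves. Hence
\[\E X=\Gamma_k(n-k)Z/\pi_{n+D}\asymp n^kZ.\]

The smaller tree embeds in the larger one. Restricting the count to contexts whose underlying tree is in $\A$ therefore gives
\begin{equation}\label{eq:switch}
\frac{\E\{Y;\,T_n\in\A\}}{\E Y}\le\frac{\E\{X;\,T_{n+D}\in\A\}}{\E X},\qquad Y=L_n(L_n-1)\cdots(L_n-k+1).
\end{equation}
Indeed, the left side is the fraction of the weight $\Gamma_k(n-k)$ carried by those contexts.

We claim that $\V\{X\}\le C\e(\E X)^2$. Consider two lists $(v_i)$ and $(v_i')$, with size vectors $j$ and $j'$. A subtree of size less than $2a$ cannot contain two disjoint subtrees of size at least $a$. So each node of one list is comparable with at most one node of the other, equality included. Let $s$ be the number of comparable pairs.

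By~\eqref{eq:context}, the case $s=0$ contributes to $\E\{X^2\}/(\E X)^2$ the amount
\[\frac{\Gamma_{2k}(n-D-2k)\,\pi_{n+D}}{\Gamma_k(n-k)^2}=(1+o(1))\Big(1-\frac Dn\Big)^{2k-1-1/\alpha}\Big(1+\frac Dn\Big)^{-1-1/\alpha}\le1+\e.\]

Now let $s\ge1$. At the cost of a constant factor, assume that the comparable pairs are $(v_i,v_i')$ for $i\le s$. The tree splits into an outer context with $2k-s$ holes and size in $[n/2,2n]$, one-hole contexts of sizes $|j_i-j_i'|$ for $i\le s$, and $2k-s$ trees with sizes in $[a,2a)$. For $0\le d\le a$, \eqref{eq:llt} and Potter's bound~\cite[Theorem~1.5.6]{BGT} give
\[\Gamma_1(d)\le\frac C{\kappa(1+d)}\le\frac C{\kappa(a)}\Big(\frac{2a}{1+d}\Big)^\beta.\]
The last factor is at least one, so we may also insert it for $i>s$. The contribution to $\E\{X^2\}$ is then at most
\[Cn^{2k-s}(a\kappa(a))^{s-2k}\kappa(a)^{-s}\sum_{j,j'\in J}\prod_{i=1}^k\Big(\frac{2a}{1+|j_i-j_i'|}\Big)^\beta.\]
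Bound the smallest factor in the product by the geometric mean of the other $k-1$. Those factors then have exponent $\beta k/(k-1)<1$. The differences $j_i-j_i'$ sum to zero, so any $k-1$ of them determine $j'$ from $j$. The double sum is thus at most $Ca^{2k-2}$, and the contribution is at most $C(a/n)^s(\E X)^2$. This proves the claim.

By the Cauchy-Schwarz inequality, the right side of~\eqref{eq:switch} is bounded by the right sides of both~\eqref{eq:graft1} and~\eqref{eq:graft2}. Hoeffding's inequality gives, for $\eta>0$,
\begin{equation}\label{eq:leaves}
\P\{|L_n-p_0n|>\eta n\}\le2e^{-2\eta^2n}/\pi_n.
\end{equation}
Since $L_n\le n$, it follows that $Y/\E Y\to1$ in $L^1$, and that $Y/\E Y\ge c$ when $L_n\ge p_0n/2$. Both assertions follow.
\end{proof}

\begin{thm}\label{thm:upper}
For every increasing family $\A$ and every $n$,
\[\P\{T_n\in\A\}\le C\big(n\psi(q)\big)^{1/4}.\]
\end{thm}

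\begin{proof}
The bound is trivial for $n>n_*$. For bounded $n$, it follows from $\P\{T_n\in\A\}\le q/\pi_n$. Otherwise, apply Lemma~\ref{lem:graft} with $\e=1/16$. The sum of $\pi_{n+D}$ over the allowed values of $D$ is at least $c/\kappa(n)$. So one of these values satisfies $\P\{T_{n+D}\in\A\}\le Cq\kappa(n)$. Also, by~\eqref{eq:leaves},
\[\P\{T_n\in\A,\ L_n<p_0n/2\}\le(q/\pi_n)^{1/2}(2e^{-cn}/\pi_n)^{1/2}\le C\sqrt q.\]
With~\eqref{eq:graft2}, this gives $\P\{T_n\in\A\}\le C(q\kappa(n))^{1/2}$. Now use~\eqref{eq:scale}.
\end{proof}

Taking $\A=\{t:S\preceq t\}$ in Theorems~\ref{thm:lower} and~\ref{thm:upper} proves~\eqref{eq:main1}.

\begin{cor}\label{cor:threshold}
For any sequence of patterns $S=S(n)$, the probability $\P\{S\preceq T_n\}$ tends to $1$ if $n\psi(q_S)\to\infty$, and to $0$ if $n\psi(q_S)\to0$. If $\sigma^2<\infty$ and the patterns are binary, these two conditions are $|S|/\sqrt n\to0$ and $|S|/\sqrt n\to\infty$.
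\end{cor}

\section{A Universal Limit Law for Binary Patterns}\label{sec:theta}

In this section $\sigma^2<\infty$. Lemma~\ref{lem:graft} also serves as a Tauberian condition. It lets us extract coefficients using only real $z<1$, so no analytic continuation of $f$ is needed.

\begin{lem}\label{lem:transfer}
Let $\A_j$ be increasing families with $0<q_j=\P\{T\in\A_j\}\to0$, and put $N_j=(\sigma q_j)^{-2}$. Suppose that $\Phi:(0,\infty)\to[0,1]$ is continuous and that, for all $t>0$,
\[\frac1{q_j}\E\{e^{-t|T|/N_j};\,T\in\A_j\}\to\int_0^\infty e^{-tx}\Phi(x)\frac{dx}{\sqrt{2\pi x^3}}<\infty.\]
Then $\P\{T_{n_j}\in\A_j\}\to\Phi(x)$ whenever $n_j/N_j\to x\in(0,\infty)$.
\end{lem}

\begin{proof}
The left side is the Laplace transform of the measure with mass $\pi_n\P\{T_n\in\A_j\}/q_j$ at each point $n/N_j$. By the continuity theorem for Laplace transforms~\cite[Section~XIII.1]{Fel}, its mass on an interval $[a,b]\subset(0,\infty)$ tends to $\int_a^b\Phi(y)(2\pi y^3)^{-1/2}dy$. The weights $\pi_n/q_j$ alone have the same limit with $\Phi$ replaced by $1$. So the $\pi_n$-weighted average of $\P\{T_n\in\A_j\}$ over $n/N_j\in[a,b]$ tends to an average of $\Phi$ over $[a,b]$.

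By~\eqref{eq:graft1}, $\P\{T_{n_j}\in\A_j\}$ is at most the average over $n\in[(1+\e)n_j,(1+2\e)n_j]$ plus $C\sqrt\e$. It is also at least the average over $n\in[(1-2\e)n_j,(1-\e)n_j]$ minus $C\sqrt\e$. Let $j\to\infty$, and then let $\e\to0$.
\end{proof}

For $z<1$, put $r=1-\E\{z^{|T|}\}$. Decomposing $T$ at the root gives $\phi(r)=0$, so $\lambda\sim\sigma^2r^2/2$ as $z\uparrow1$. Directly from the definitions,
\begin{equation}\label{eq:ur}
u_S-r=\E\{z^{|T|};\,S\preceq T\}>0,\qquad q_S\le u_S\le q_S+r.
\end{equation}
Define $w_S=1/q_S$, and define $\theta_S>0$ by $u_S=r\coth\theta_S$.

If $\phi(s)$ were a multiple of $s^2-r^2$, the second rule in~\eqref{eq:steps} would be the addition formula for $\coth$, and would say that $\theta_S=\theta_A+\theta_B$. The next lemma shows that $\theta_S$ deviates from additivity in the same way as $w_S$, whatever the shape of $S$. It is proved in Appendix~\ref{app:theta}.

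\begin{lem}\label{lem:theta}
Fix $K<\infty$. As $z\uparrow1$, we have $\theta_S/(rw_S)\to1$ uniformly over the binary patterns with $rw_S\le K$.
\end{lem}

The function $\Theta(s)$ in~\eqref{eq:main2} is the probability that a standard Brownian excursion exceeds $s$~\cite{Ken}. It is continuous and decreases from $1$ to $0$.

\begin{thm}\label{thm:theta}
If $\sigma^2<\infty$, then as $n\to\infty$, uniformly over all binary patterns $S$,
\[\P\{S\preceq T_n\}=\Theta\Big(\frac1{\sigma q_S\sqrt n}\Big)+o(1).\]
\end{thm}

\begin{proof}
It suffices to consider sequences of pairs $(n,S)$ along which $\sigma^2nq_S^2$ has a limit in $[0,\infty]$. Corollary~\ref{cor:threshold} covers the limits $0$ and $\infty$. In the remaining case, $q_S\to0$.

Fix $t>0$, and put $s=\sqrt{2t}$ and $z=\exp(-t\sigma^2q_S^2)$. Then $rw_S\to s$. By~\eqref{eq:ur} and Lemma~\ref{lem:theta},
\[\frac1{q_S}\E\{z^{|T|};\,S\preceq T\}=rw_S(\coth\theta_S-1)\to s(\coth s-1)=2\sum_{j\ge1}se^{-2js}.\]
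Differentiating the classical identity $e^{-as}=\int_0^\infty e^{-tx}ae^{-a^2/(2x)}(2\pi x^3)^{-1/2}dx$ with respect to $a>0$ gives
\[se^{-as}=\int_0^\infty e^{-tx}\Big(\frac{a^2}x-1\Big)e^{-a^2/(2x)}\frac{dx}{\sqrt{2\pi x^3}}.\]
Take $a=2j$ and sum over $j$; the sum of integrals converges absolutely. Lemma~\ref{lem:transfer} then applies with $\Phi(x)=\Theta(x^{-1/2})$.
\end{proof}

For example, a uniform ordered tree with $n$ nodes contains a binary pattern $S$ with probability $\Theta(|S|/\sqrt{2n})+o(1)$.

\section{The French Horton-Strahler Number}\label{sec:french}

Auber et al.~\cite{Aub} studied the number of registers needed for an expression whose operators have arbitrary arity. We normalize it as in~\cite{BDR}, where it is called the French Horton-Strahler number. A single node has $\Fr=0$. If the subtrees of the root of $t$ have values $\Fr_1\ge\dots\ge\Fr_d$, then
\[\Fr(t)=\max_{1\le j\le d}(\Fr_j+j-1).\]
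By induction on $t'$, $t\preceq t'$ implies $\Fr(t)\le\Fr(t')$. So the families $\{\Fr\ge x\}$ are increasing.

Drmota and Prodinger~\cite{DP} showed that $\Fr$ is concentrated around $\frac12\log_2n$ in uniform trees with finitely many allowed degrees. Brandenberger, Devroye and Reddad~\cite[Section~5]{BDR} conjectured the same first-order growth whenever the tail of $\xi$ decays faster than exponentially. We find the exact condition. For integers $x\ge0$, put
\[\omega_x=\E\{\min(1,4^{\xi-x})\}.\]

\begin{lem}\label{lem:french}
If $\sigma^2<\infty$, then $\P\{\Fr(T)\ge x\}^2\asymp\omega_x$.
\end{lem}

The proof, in Appendix~\ref{app:french}, treats the recursion for these probabilities as a perturbation of Newton's method.

\begin{thm}
If $\sigma^2<\infty$, then for all $n$ and $x$,
\[1-Ce^{-cn\omega_x}\le\P\{\Fr(T_n)\ge x\}\le C(n\omega_x)^{1/4}.\]
Consequently:
\begin{enumerate}
\item $\Fr(T_n)/\log_2n\to1/2$ in probability if and only if $\E\{s^\xi\}<\infty$ for all $s\in(1,4)$;
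\item $\Fr(T_n)-\frac12\log_2n$ is tight if and only if $\E\{4^\xi\}<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The bounds follow from Lemma~\ref{lem:french} and Theorems~\ref{thm:lower} and~\ref{thm:upper}. For $1<s\le4$ we have $4^{-x}\le\omega_x\le s^{-x}\E\{s^\xi\}$. This shows that both conditions are sufficient.

Suppose that $\E\{s^\xi\}=\infty$ for some $s<4$, and take $s'\in(s,4)$. Then $\omega_x\ge\P\{\xi\ge x\}\ge(s')^{-x}$ for infinitely many $x$. Along these $x$, choose $n\sim x(s')^x$. Then $\P\{\Fr(T_n)\ge x\}\to1$, while $x/\log_2n\to1/\log_2s'>1/2$.

Finally, $4^x\omega_x$ increases to $\E\{4^\xi\}$. If this is infinite, the lower bound shows that $\Fr(T_n)-\frac12\log_2n\to\infty$ in probability.
\end{proof}

Thus, up to a tight error, $\Fr(T_n)$ equals $\frac12\log_2n$ for uniform labelled trees, where $\xi$ is Poisson. It equals $\log_2n$ for uniform ordered trees, where $\omega_x\asymp2^{-x}$.

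\section{The $k$-ary Register Function}\label{sec:kary}

Fix $k\ge2$ with $\P\{\xi\ge k\}>0$. Let $\K(t)$ be the greatest height of a complete $k$-ary tree that embeds in $t$, and put $q_h=\P\{\K(T)\ge h\}$. For $k\ge3$ and $\E\{\xi^{k+1}\}<\infty$, it is shown in~\cite{BDR} that $\K(T_n)$ has order $\log\log n$. We find that its order is $\log n$ as soon as $\alpha<2$.

\begin{thm}\label{thm:kary}
The polynomial $P(s)=\sum_{j<k}\binom\alpha j(s-1)^j$ has a unique zero $\rho$ in $[0,1)$, and $q_{h+1}/q_h\to\rho$. If $\alpha<2$ or $k=2$, then $\rho>0$ and
\[\frac{\K(T_n)}{\log n}\to\frac1{\alpha\log(1/\rho)}\]
in probability. Otherwise $\rho=0$, and $\P\{\K(T_n)\in\{h_n-1,h_n\}\}\to1$ for some integers $h_n$.
\end{thm}

\begin{proof}
On $[0,1]$ we have $P(s)=s^\alpha-\sum_{j\ge k}|\binom\alpha j|(1-s)^j$. So $P$ is strictly increasing, $P(1)=1$ and $P(0)\le0$, with $P(0)=0$ exactly when $\alpha=2$ and $k\ge3$.

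By Theorem~\ref{thm:exact}, the ratio $q_{h+1}/q_h\in[0,1]$ is a zero of the Taylor polynomial of degree $k-1$, at $s=1$, of the function $s\mapsto\psi(sq_h)/\psi(q_h)$. Since $q_h\to0$, these functions converge to $s^\alpha$. Each of their derivatives is convex or concave, so by induction all derivatives converge on $(0,2)$. Hence the Taylor polynomials converge to $P$, and $q_{h+1}/q_h\to\rho$.

It follows that $\psi(q_{h+1})/\psi(q_h)\to\rho^\alpha$. Both conclusions now follow from~\eqref{eq:main1}. For the second, let $h_n$ minimize $|\log(n\psi(q_h))|$.
\end{proof}

For $k=2$ we have $\rho=1-1/\alpha$, and we recover the constant found by Khanfir~\cite{Kh1}. For $k\ge3$ and finite variance, we can also identify the limit law. It shows that Theorem~\ref{thm:theta} does not extend to all patterns.

\begin{thm}
If $k\ge3$ and $\sigma^2<\infty$, then as $n\to\infty$, uniformly in $h$,
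\[\P\{\K(T_n)<h\}=\exp(-\sigma^2nq_h^2/2)+o(1).\]
\end{thm}

\begin{proof}
As in Theorem~\ref{thm:theta}, we may assume that $nq_h^2$ has a finite positive limit. Fix $t>0$ and put $z=\exp(-t\sigma^2q_h^2)$, so that $r/q_h\to\sqrt{2t}$. Write $u_h$ for $u_S$ when $S$ is the complete $k$-ary tree of height $h$. By~\eqref{eq:ur} and Theorem~\ref{thm:kary}, $u_h=O(q_h)=o(q_{h-1})$ and $u_{h-1}\sim q_{h-1}$.

Throw $\xi$ independent uniform points into $[0,1]$. For $u\le a$, let $R(u,a)$ be the probability that none falls in $[0,u]$ and at least $k$ fall in $[0,a]$. This is the remainder at $1-u$ in the Taylor expansion of $f$ about $1-a$ to degree $k-1$. Theorem~\ref{thm:exact} therefore gives
\[\phi(u_h)=R(u_h,u_{h-1}),\qquad\psi(q_h)=R(q_h,q_{h-1}).\]
A binomial$(d,a)$ variable $N$ satisfies $\E\{N;N\ge k\}\le(k+da)\P\{N\ge k\}$. Each point in $[0,a]$ lies in $[0,u]$ with probability $u/a$. So for every $\delta>0$,
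\[0\le R(0,a)-R(u,a)\le(ku/a+\delta)R(0,a)+\P\{\xi>\delta/u\}.\]
Since $\sigma^2<\infty$, this shows that $R(u,a)=(1+o(1))R(0,a)+o(u^2)$ when $u/a\to0$.

Next, $\P\{N\ge k\}=k\binom dk\int_0^ay^{k-1}(1-y)^{d-k}dy$ for $d\ge k$. Thus $R(0,a)$ is increasing and $R(0,a)/a^k$ is nonincreasing, so $R(0,u_{h-1})\sim R(0,q_{h-1})$. We conclude that $\phi(u_h)\sim\psi(q_h)$, which means that $u_h^2-r^2\sim q_h^2$. Hence
\[\frac{u_h-r}{q_h}\to\sqrt{1+2t}-\sqrt{2t}=\int_0^\infty e^{-tx}(1-e^{-x/2})\frac{dx}{\sqrt{2\pi x^3}},\]
and Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section*{Conclusion and Future Work}

We located the threshold of every ordered pattern within a constant factor. For finite variance, we found the limit law for all binary patterns and for complete $k$-ary ones. We have not classified the limit laws of other patterns, although Theorem~\ref{thm:exact} and Lemma~\ref{lem:transfer} offer a deterministic route to them.

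One may also allow the children in $S$ to be reordered before embedding. Theorems~\ref{thm:lower} and~\ref{thm:upper} still apply, but Theorem~\ref{thm:exact} does not, and the threshold can change. Let $\tilde q_S$ be the corresponding probability for $T$. Suppose that the root of $S$ has two subtrees $A$ and $B$, with $B\preceq A$. A tree then avoids $S$ exactly when no subtree of its root contains $A$, or when one contains $A$ but not $S$ and all the others avoid $B$. This gives
\[\tilde q_S=\tilde q_A-\psi(\tilde q_A)/\psi'(\tilde q_B).\]
For Fibonacci trees and $\sigma^2<\infty$, the successive ratios $\rho_i$ of these probabilities satisfy $\rho_{i+1}=1-\rho_i/2+o(1)$, so they tend to $2/3$. The sizes grow by the golden ratio, and the threshold drops from $|S|^2$ to $|S|^{1.685\ldots+o(1)}$. It would be interesting to find the exponent for a uniformly random binary pattern.

\begin{thebibliography}{99}\small
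\bibitem{AADK} L. Addario-Berry, M. Albenque, S. Donderwinkel and R. Khanfir. Refined Horton-Strahler numbers I: a discrete bijection. arXiv:2406.03025, 2024.
\bibitem{Aub} D. Auber, M. Delest, J.-P. Domenger, P. Duchon and J.-M. F\'edou. New Strahler numbers for rooted plane trees. In \emph{Mathematics and Computer Science III}. Birkh\"auser, 2004.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BT} B. Bollob\'as and A. Thomason. Threshold functions. \emph{Combinatorica} 7, 1987.
\bibitem{BDR} A. Brandenberger, L. Devroye and T. Reddad. The Horton-Strahler number of conditioned Galton-Watson trees. \emph{Electron. J. Probab.} 26, 2021.
\bibitem{BKR} N. G. de Bruijn, D. E. Knuth and S. O. Rice. The average height of planted plane trees. In \emph{Graph Theory and Computing}. Academic Press, 1972.
\bibitem{CD} X. S. Cai and L. Devroye. A study of large fringe and non-fringe subtrees in conditional Galton-Watson trees. \emph{ALEA} 14, 2017.
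\bibitem{DPTW} M. Dairyko, L. Pudwell, S. Tyner and C. Wynn. Non-contiguous pattern avoidance in binary trees. \emph{Electron. J. Combin.} 19(3), P22, 2012.
\bibitem{DP} M. Drmota and H. Prodinger. The register function for $t$-ary trees. \emph{ACM Trans. Algorithms} 2, 2006.
\bibitem{ELS} J. Esparza, M. Luttenberger and M. Schlund. A brief history of Strahler numbers. In \emph{Language and Automata Theory and Applications}. Springer, 2014.
\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume II, second edition. Wiley, 1971.
\bibitem{FO} P. Flajolet and A. Odlyzko. The average height of binary trees and other simple trees. \emph{J. Comput. System Sci.} 25, 1982.
\bibitem{FRV} P. Flajolet, J.-C. Raoult and J. Vuillemin. The number of registers required for evaluating arithmetic expressions. \emph{Theoret. Comput. Sci.} 9, 1979.
\bibitem{GGLS} B. Gittenberger, Z. Go{\l}\c{e}biewski, I. Larcher and M. Sulkowska. Counting embeddings of rooted trees into families of rooted trees. \emph{Electron. J. Combin.} 29(3), P3.52, 2022.
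\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.
\bibitem{Jan} S. Janson. Conditioned Galton-Watson trees do not grow. arXiv:math/0604141, 2006.
\bibitem{Kemp} R. Kemp. The average number of registers needed to evaluate a binary tree optimally. \emph{Acta Inform.} 11, 1979.
\bibitem{Ken} D. P. Kennedy. The distribution of the maximum Brownian excursion. \emph{J. Appl. Probab.} 13, 1976.
\bibitem{Kh1} R. Khanfir. The Horton-Strahler number of Galton-Watson trees with possibly infinite variance. \emph{Ann. Appl. Probab.} 35, 2025.
\bibitem{Kh2} R. Khanfir. Fluctuations of the Horton-Strahler number of stable Galton-Watson trees. arXiv:2401.13771, 2024.
\bibitem{KM} P. Kilpel\"ainen and H. Mannila. Ordered and unordered tree inclusion. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{KV} I. Kortchemski and L. Vetter. Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping. arXiv:2607.22291, 2026.
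\bibitem{LW} M. Luczak and P. Winkler. Building uniformly random subtrees. \emph{Random Structures Algorithms} 24, 2004.
\bibitem{Pit} J. Pitman. \emph{Combinatorial Stochastic Processes}. Springer, 2006.
\bibitem{RS} A. R\'enyi and G. Szekeres. On the height of trees. \emph{J. Austral. Math. Soc.} 7, 1967.
\end{thebibliography}

\appendix

\section{Proofs for Unconditional Galton-Watson Trees}\label{app:secant}

\begin{proof}[Proof of Lemma~\ref{lem:secant}]
Since $\psi[a,b]=g(a)+b\,g[a,b]$ and $g[a,b]>0$, we have $\Lambda\in(0,a)$ and
\[\frac1\Lambda=\frac1a+\frac{g(a)}{ab\,g[a,b]}.\]
Concavity gives $g[a,b]\le g(a)/a$, which proves the first inequality.

For the second, write $y$, $y_a$ and $y_b$ for the values of $\psi'$ at $\Lambda$, $a$ and $b$, and put $m=\psi''(\Lambda)>0$. Concavity of $\psi'$ gives $m(a-\Lambda)\ge y_a-y$ and
\[\psi(a)=(a-\Lambda)\psi[a,b]\ge(a-\Lambda)\frac{y_a+y_b}2.\]
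On $[0,a]$, the function $\psi'$ lies below both $y_a$ and its tangent at $\Lambda$. Therefore
\[\psi(a)\le\int_{-\infty}^a\min\big\{y_a,(y+m(s-\Lambda))_+\big\}\,ds=y_a\Big(a-\Lambda+\frac{2y-y_a}{2m}\Big).\]
Combining these three inequalities, we get
\[(y_a-y)(y_b-y_a)\le m(a-\Lambda)(y_b-y_a)\le y_a(2y-y_a).\]
This rearranges to $y_ay_b\le y(y_a+y_b)$.
\end{proof}

\section{Proofs for Binary Patterns}\label{app:theta}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
Put $\tau_S=\theta_S/(rw_S)$. If the root of $S$ has one subtree, call it $A$. If it has two, name them $A$ and $B$ so that $q_A\le q_B$. The number $\tau_S$ is a convex combination of $\tau_A$ and
\[\tau'=\frac{\theta_S-\theta_A}{r(w_S-w_A)}.\]

\emph{One step.} Consider any sequence along which $r\to0$ and $q_A\to0$, and, if $B$ is present, $\theta_B\le2K$. We claim that $\tau'\to1$ in the case of one subtree, and that $\tau'/\tau_B\to1$ in the case of two.

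Write $a=u_A$ and $b=u_B$, and put $\gamma=\phi(a)/(a^2-r^2)$ and $\gamma_0=\psi(q_A)/q_A^2$. Since $\phi(r)=0$, we have $\gamma=(\psi[r,a]+\lambda)/(a+r)$. As $\psi'(s)\sim\sigma^2s$ and $\lambda=O(r^2)$, both $\gamma$ and $\gamma_0$ tend to $\sigma^2/2$. The subtraction formula for $\tanh$ reads $\tanh(\theta_S-\theta_A)=r(a-u_S)/(au_S-r^2)$. For two subtrees, \eqref{eq:steps} then gives
\[\tanh(\theta_S-\theta_A)=\frac{\gamma r}{\phi[a,b]-\gamma a},\qquad w_S-w_A=\frac{\gamma_0}{\psi[q_A,q_B]-\gamma_0q_A}.\]
For one subtree, the same identities hold with the two divided differences replaced by $1/z$ and $1$, and the claim follows at once.

For two subtrees, we may pass to a subsequence along which $q_B$ has a limit $y$. If $y>0$, both denominators tend to $g(y)>0$, so $\tau'\to1$. Also $\tau_B\to1$ by~\eqref{eq:ur}.

If $y=0$, then $\phi[a,b]\sim\sigma^2(a+b)/2$, and $a\le q_A+r\le2b$. Hence $\tanh(\theta_S-\theta_A)\sim r/b=\tanh\theta_B$. As $\theta_B$ is bounded, $\theta_S-\theta_A\sim\theta_B$. In the same way $w_S-w_A\sim w_B$, and the claim is proved.

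\medskip
\emph{Induction.} We may assume that $K\ge1$. Fix $\delta\in(0,1/4]$, and put
\[\e=\frac\delta{\lceil\log_2(K/\delta)\rceil},\qquad\ell_S=\max\big(0,\lceil\log_2(rw_S/\delta)\rceil\big).\]
We show that, once $r$ is small enough in terms of $\delta$ and $K$, every binary pattern with $rw_S\le K$ satisfies
\begin{equation}\label{eq:induct}
|\log\tau_S|\le\delta+\e\ell_S\le2\delta.
\end{equation}
If $rw_S\le\delta$, then~\eqref{eq:ur} gives $rw_S/(1+\delta)\le\tanh\theta_S\le rw_S$. So $1/(1+\delta)\le\tau_S\le1/(1-\delta^2)$, and~\eqref{eq:induct} holds. This covers the single node.

Suppose that $rw_S>\delta$ and that~\eqref{eq:induct} holds for the subtrees of the root. Theorem~\ref{thm:binary} gives $w_S\le Cw_A$, so $q_A\le Cr/\delta$. If $B$ is present, then $\theta_B\le e^{2\delta}K\le2K$. By the claim, for small $r$ and uniformly in $S$, we have $|\log\tau'|\le\e$ for one subtree and $|\log\tau'|\le|\log\tau_B|+\e$ for two.

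Now $\ell_A\le\ell_S$ and $\ell_S\ge1$. Lemma~\ref{lem:secant} gives $w_B\le w_S/2$, so $\ell_B\le\ell_S-1$. Hence both $|\log\tau_A|$ and $|\log\tau'|$ are at most $\delta+\e\ell_S$, and the same is true of $|\log\tau_S|$. Since $\delta$ was arbitrary, the lemma follows.
\end{proof}

\section{Proofs for the French Horton-Strahler Number}\label{app:french}

\begin{proof}[Proof of Lemma~\ref{lem:french}]
Put $Q_x=\P\{\Fr(T)\ge x\}$. Then $0<Q_x\le1-p_0$ for $x\ge1$.

\medskip
\emph{A first estimate.} Let $\Delta$ be the largest number of children in $T$. For $y\ge1$, the probability $\delta=\P\{\Delta\ge y\}$ satisfies $\psi(\delta)=\E\{(1-\delta)^\xi;\,\xi\ge y\}$. Since $\delta\le1-p_0$, we have $(1-\delta)^\xi\ge c$ when $\xi\le1/\delta$. Also $\P\{\xi>1/\delta\}\le C\delta^2$. Hence
\begin{equation}\label{eq:maxdeg}
\P\{\Delta\ge y\}^2\asymp\P\{\xi\ge y\}.
\end{equation}
A tree with $\ell$ leaves and at most $d$ children per node, where $d\ge2$, has $\Fr\le(d-1)\log\ell/\log d$. This follows by induction: among any $j$ subtrees of the root, one has at most $\ell/j$ leaves, and $(j-1)/\log j$ increases with $j$. So for $x\ge49$, the event $\Fr(T)\ge x$ implies that $|T|>x^3$ or $\Delta>x/7$. The first has probability $O(x^{-3/2})$. By~\eqref{eq:maxdeg} and $\sigma^2<\infty$, we obtain
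\begin{equation}\label{eq:crude}
Q_x=o(1/x).
\end{equation}

\emph{The recursion.} For $x\ge1$, we have $\Fr(T)\ge x$ exactly when, for some $j\ge1$, at least $j$ subtrees of the root have value at least $x-j+1$. Let $E_x$ be the probability that this happens for some $j\ge3$, but for neither $j=1$ nor $j=2$. Then
\[1-Q_x=f(1-Q_{x-1})+(Q_{x-1}-Q_x)f'(1-Q_{x-1})-E_x,\]
which rearranges to
\begin{equation}\label{eq:frec}
Q_x=\Lambda(Q_{x-1},Q_{x-1})+\frac{E_x}{\psi'(Q_{x-1})}.
\end{equation}
Lemma~\ref{lem:secant} gives $\psi'(Q_x)\ge\psi'(Q_{x-1})/2$, and thus
\begin{equation}\label{eq:doubling}
Q_{x-j}\le C2^jQ_x,\qquad0\le j\le x.
\end{equation}

\emph{The lower bound.} We have $\psi''\ge c$ on $[0,1-p_0]$. For $x\ge2$, \eqref{eq:frec} and Lemma~\ref{lem:secant} therefore give $\psi'(Q_x)\ge\frac12\psi'(Q_{x-1})+cE_x/\psi'(Q_{x-1})$. Squaring,
\[\psi'(Q_x)^2\ge\tfrac14\psi'(Q_{x-1})^2+cE_x.\]
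A root with $x+1$ subtrees, all of value at most $x-2$, is counted in $E_x$. So $E_x\ge p_{x+1}(1-Q_{x-1})^{x+1}\ge cp_{x+1}$, by~\eqref{eq:crude}. Iteration gives
\[Q_x^2\ge c\Big(4^{-x}+\sum_{y=2}^x4^{y-x}p_{y+1}\Big)\ge c\,\E\{4^{\xi-x};\,\xi\le x\}.\]
Since $\Fr(T)\ge\Delta-1$, \eqref{eq:maxdeg} also gives $Q_x^2\ge c\,\P\{\xi>x\}$. Together these show that $Q_x^2\ge c\omega_x$.

\medskip
\emph{The upper bound.} Fix $i$ with $Q_i\le1/100$. A union bound gives
\[E_x\le\P\{\xi>x-i\}+\sum_{j=3}^{x-i}\E\Big\{\binom\xi j;\,\xi\le x\Big\}Q_{x-j+1}^{\,j}.\]
The terms with $j\ge x/2$ sum to at most $2^x100^{-x/2}=5^{-x}$. For $j<x/2$, the expectation is at most $x^{j-2}\E\{\xi^2\}/j!$. Bound three of the factors $Q_{x-j+1}$ by~\eqref{eq:doubling}, and the others by $C/x$. The $j$-th term is then at most $C^jxQ_{x-1}^3/j!$. With
\[e_x=\P\{\xi>x-i\}+5^{-x},\qquad R_x=(x+1)Q_x^3,\]
we have shown that $E_x\le e_x+CR_{x-1}$.

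By~\eqref{eq:frec} and Lemma~\ref{lem:secant}, $Q_x-Q_{x-1}/2\le CE_x/Q_{x-1}$. Multiplying by $Q_x+Q_{x-1}/2\le2Q_{x-1}$ yields, for some constant $C_1$,
\begin{equation}\label{eq:qsquare}
Q_x^2\le\tfrac14Q_{x-1}^2+C_1R_{x-1}+Ce_x.
\end{equation}
For large $x$, \eqref{eq:crude} turns this into $Q_x^2\le\frac13Q_{x-1}^2+Ce_x$. Since $3^{3/2}>5$, we get $Q_x^3\le\frac15Q_{x-1}^3+Ce_x^{3/2}$. As $x^2e_x$ is bounded, it follows that $R_x\le\frac29R_{x-1}+Ce_x$ for large $x$.

Combining this with~\eqref{eq:qsquare}, the sequence $V_x=Q_x^2+36C_1R_x$ satisfies $V_x\le\frac14V_{x-1}+Ce_x$ for large $x$. Therefore
\[Q_x^2\le V_x\le C\sum_{y=0}^x4^{y-x}e_y\le C\omega_x.\qedhere\]
\end{proof}

\end{document}
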